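\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\cB{{\mathcal B}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{\bf Szeg\H{o} Logarithmic Flatness Does Not Imply\\
Bergman Logarithmic Flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Szeg\H{o} and Bergman kernels of the unit disk bundle over a
polarized K\"ahler manifold. The metric is called Szeg\H{o} (respectively,
Bergman) logarithmically flat if the corresponding kernel has no logarithmic
singularity at the boundary. Ebenfelt, Xiao and Xu proved that the first
property implies the second for K\"ahler--Einstein metrics and left the general
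case open. We show that the implication is false. For every $n\ge5$ we construct
a complete real analytic K\"ahler metric with bounded Ricci curvature on
$\mathbb B^2\times\CC^{n-2}$ that is Szeg\H{o} logarithmically flat but is not
Bergman logarithmically flat on any open set. The metric has flat fibers on
which the curvature of the line bundle is parallel, and this allows both kernels
to be computed exactly. The Bergman function of the $k$-th power of the line
bundle is a polynomial in $k$. In the expansion of its canonically twisted
counterpart, no coefficient of order four or higher vanishes identically.
\end{abstract}

%=================================================================
\section{Introduction}

The Bergman and Szeg\H{o} kernels connect the function theory of a strictly
pseudoconvex domain with the geometry of its boundary. By the theorems of
Fefferman \cite{fefferman} and of Boutet de Monvel and Sj\"ostrand \cite{BS},
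the boundary singularity of each kernel consists of a pole and a logarithm. For
the ball the logarithm is absent, and it is a long-standing problem to
understand in which other cases it disappears.

The problem is most accessible for the unit disk bundle in the dual of a
positive line bundle $L$. Here the kernels decompose into the Bergman functions
of the powers $L^k$, and their singularities are governed by the
Tian--Yau--Zelditch--Catlin expansion as $k\to\infty$ (see
\cite{zelditch,lu}). Lu and Tian \cite{LT} showed that this expansion
terminates if the Szeg\H{o} kernel has no logarithm. The converse was proved by
Ebenfelt, Xiao and Xu \cite{EXX} and, in the compact case, also by Palmieri and
Shen \cite{PS}. The logarithm in the Bergman kernel is controlled in a similar
way by the bundles $L^k$ twisted by the canonical bundle. One obtains two local
conditions on a K\"ahler metric, called {\it Szeg\H{o} logarithmic flatness} and
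{\it Bergman logarithmic flatness} \cite{EXX}. Each is an infinite system of
polynomial equations for the curvature and its covariant derivatives.

Both conditions hold for compact Hermitian symmetric spaces \cite{EZ} and, more
generally, for locally Hermitian symmetric metrics \cite{EXX}. The Bergman
condition does not imply the Szeg\H{o} condition. Complete counterexamples on
$\CC^n$ were given in \cite[Theorem 4]{EXX}, and compact ones by Lu and Shi
\cite[Appendix A]{LS}. In the other direction, the Szeg\H{o} condition implies
the Bergman condition for K\"ahler--Einstein metrics \cite[Theorem 3]{EXX},
because the canonical twist then amounts to a shift of $k$. Whether this
implication holds for all K\"ahler metrics was left open in \cite{EXX}.

In this paper we answer that question in the negative. A counterexample has to
satisfy infinitely many curvature equations, so we compute its Bergman functions
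{\it exactly} instead of coefficient by coefficient. We use a fibration with
flat fibers on which the curvature of $L^k$ is a constant magnetic field. The
problem along the fibers is Gaussian and can be solved to all orders in this
field. What remains is a weight on the base, which enters the two kernels with
{\it opposite exponents}. We choose the weight so that it cancels a factor of
the volume form in the Szeg\H{o} problem. The same factor then appears in the
Bergman problem and produces the logarithm.

The ingredients are classical. Semi-flat metrics were introduced in
\cite{GSVY}, and the map into the Siegel upper half-space used below is of the
kind classified by Satake \cite{satake}. The reduction along the fibers is a
form of the projective flatness of the bundle of Fock spaces \cite{ADW}, and it
is analogous to the theta decomposition of Jacobi forms \cite{EiZa}. On the base
we use the standard Fourier--Laplace method for Siegel domains \cite{gindikin}.

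%=================================================================
\section{Setup of the Problem}

We follow the conventions of \cite{EXX}. Let $(L,h)$ be a positive Hermitian
line bundle over a complex manifold $M$ of dimension $n$, not necessarily
compact. If $h=e^{-\varphi}$ in a holomorphic frame, then the K\"ahler metric,
its volume element and its Ricci tensor are
\begin{equation}
g_{i\bar j}=\partial_i\partial_{\bar j}\varphi\,,\qquad
dV=(\det g)\,dm\,,\qquad
\Ric_{i\bar j}=-\partial_i\partial_{\bar j}\log\det g\,,
\end{equation}
where $dm$ is Lebesgue measure. The Bergman function $\cB_k$ is the sum of the
squared pointwise norms of an orthonormal basis of the square integrable
holomorphic sections of $L^k$. The function $\tilde\cB_k$ is defined in the same
way for the tensor product of $L^k$ with the canonical bundle, which carries the
metric induced by $g$.

We need the following known results, all of which are stated in
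\cite[Section 1]{EXX}. Suppose that $M$ admits a complete K\"ahler metric and
that $\Ric\ge-Cg$ for some constant $C$. Then, locally uniformly as
$k\to\infty$,
\begin{equation}
\cB_k\sim\Big(\frac k\pi\Big)^n\sum_{j=0}^\infty a_jk^{-j}\,,\qquad
\tilde\cB_k\sim\Big(\frac k\pi\Big)^n\sum_{j=0}^\infty\tilde a_jk^{-j}\,.
\label{tyz}
\end{equation}
The coefficients are universal polynomials in the curvature and its covariant
derivatives. In particular, $a_1=R/2$, where $R$ is the scalar curvature.

Let $\rho(v)=1-|v|^2$ be the defining function of the unit disk bundle in $L^*$.
We equip its boundary with the measure $dV\,d\theta/2\pi$, where $\theta$ is the
angle in the fiber. The Szeg\H{o} kernel on the diagonal has the form
\begin{equation}
\Pi(v,v)=\Phi(v)\rho(v)^{-n-1}+\Psi(v)\log\rho(v)\,,
\end{equation}
with $\Phi$ and $\Psi$ smooth up to the boundary. The metric is Szeg\H{o}
logarithmically flat when $\Psi$ vanishes to infinite order on the boundary. It
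is Bergman logarithmically flat when the same is true of the coefficient of the
logarithm in Fefferman's expansion of the Bergman kernel. By
\cite[Corollary 1]{EXX} and the discussion following it,
\begin{align}
g\text{ is Szeg\H{o} logarithmically flat}
&\iff a_j\equiv0\ \text{ for all }j\ge n+1\,,
\label{slf}\\
g\text{ is Bergman logarithmically flat}
&\iff \tilde a_j\equiv0\ \text{ for all }j\ge n+2\,.
\label{blf}
\end{align}
Both properties and both criteria are local, so they also apply to the
restriction of $g$ to any open set.

We now define our metric. Let $n\ge5$ and $d=n-2$. The base is the Siegel domain
\begin{equation}
\Omega=\{(z,u)\in\CC^2:\ s>0\}\,,\qquad s=\im u-|z|^2\,,
\end{equation}
which is biholomorphic to the ball $\mathbb B^2$. Let $\tau$ be the symmetric
$d\times d$ matrix
\begin{equation}
\tau(z,u)=
\begin{pmatrix}
\frac12\left[(u+i)I_2-i\beta\beta^T\right]&\beta&0\\[3pt]
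\beta^T&i&0\\[3pt]
0&0&iI_{d-3}
\end{pmatrix},
\qquad
\beta=\begin{pmatrix}z\\ iz\end{pmatrix},
\label{tau}
\end{equation}
where the last block is absent if $n=5$. This matrix is holomorphic in $(z,u)$,
and we will see that $Y=\im\tau$ is positive definite on $\Omega$. On
$M=\Omega\times\CC^d$, with fiber coordinate $w$, we take the trivial line
bundle with the metric $e^{-\varphi}$, where
\begin{equation}
\varphi=\chi+\psi\,,\qquad
\chi=3\left(|z|^2-\log s\right),\qquad
\psi=2(\im w)^TY^{-1}(\im w)\,.
\label{phi}
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
For every $n\ge5$ the potential (\ref{phi}) defines a complete real analytic
K\"ahler metric $g$ on $M$ with $-\frac43\,g\le\Ric\le0$. For every $k\ge1$,
\begin{align}
\cB_k&=\frac{k^{n-2}}{\pi^n}\Big(k-\frac23\Big)
\Big(k-\frac1{3(1+s)}\Big)\,,
\label{Bk}\\[4pt]
\tilde\cB_k&=\frac{k^{n-2}}{\pi^n}\Big(k+\frac13\Big)\Big(k+\frac23\Big)
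\big[1-\Theta(3k,s)\big]\,,
\label{tBk}
\end{align}
where
\begin{equation}
\Theta(\kappa,s)=\int_0^\infty e^{-(\kappa+1)r}
\Big(1+\frac rs\Big)^{-\kappa-3}dr\,.
\label{Theta}
\end{equation}
The coefficients $a_j$ vanish identically for $j\ge3$. The coefficients
$\tilde a_j$ are rational functions of $s$, and for every $j\ge4$
\begin{equation}
\tilde a_j=\frac{8}{3^j}\,s^4+O(s^5)\qquad\text{as }s\to0\,.
\label{taj}
\end{equation}
\end{theorem}

\begin{corollary}
The metric $g$ is Szeg\H{o} logarithmically flat. It is not Bergman
logarithmically flat on any nonempty open subset of $M$.
\end{corollary}

\begin{proof}
The first claim follows from (\ref{slf}). By (\ref{taj}), $\tilde a_{n+2}$ is a
nonzero rational function of $s$, so it vanishes for at most finitely many
values of $s$. Since $s$ takes infinitely many values on every nonempty open
set, the second claim follows from (\ref{blf}).
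\end{proof}

The geometric assertions of Theorem \ref{main} are proved in Section 3, the
formulas (\ref{Bk}) and (\ref{tBk}) in Sections 4 and 5, and the assertions
about the coefficients in Section 6.

%=================================================================
\section{Geometric Framework}

We begin with the matrix $Y$. For the vector $\beta$ in (\ref{tau}) we have
$\re(\beta\bar\beta^T)=|z|^2I_2$, and therefore
\begin{equation}
(\im\beta)(\im\beta)^T=\tfrac12|z|^2I_2-\tfrac12\re(\beta\beta^T)\,.
\end{equation}
The lower right block of $Y$ of size $d-2$ is the identity matrix. Its Schur
complement is
\begin{equation}
\tfrac12(1+\im u)I_2-\tfrac12\re(\beta\beta^T)-(\im\beta)(\im\beta)^T
=\tfrac12(1+s)I_2\,.
\end{equation}
Thus $Y$ is positive definite and
\begin{equation}
(\det Y)^{1/2}=\tfrac12(1+s)\,.
\label{detY}
\end{equation}

Next we compute the metric, writing complex Hessians as Hermitian forms. We have
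$\partial s=\frac1{2i}du-\bar z\,dz$, and the complex Hessian of $s$ is
$-|dz|^2$. Hence the complex Hessian of $\chi$ is
\begin{equation}
g_\Omega=3\left(\frac{1+s}{s}\,|dz|^2+\frac{|\partial s|^2}{s^2}\right),
\qquad
\det g_\Omega=\frac{9(1+s)}{4s^3}\,.
\label{gOmega}
\end{equation}
Put $y=\im w$ and $p=Y^{-1}y$. The second derivative of the function
$(y,Y)\mapsto2y^TY^{-1}y$ in the direction $(\delta y,\delta Y)$ is
\begin{equation}
4(\delta y-\delta Y\,p)^TY^{-1}(\delta y-\delta Y\,p)\,.
\end{equation}
The functions $y$ and $Y$ are pluriharmonic, with $\partial y=dw/2i$ and
$\partial Y=d\tau/2i$. It follows that
\begin{equation}
g=g_\Omega+\eta^TY^{-1}\bar\eta\,,\qquad \eta=dw-(d\tau)\,p\,.
\label{g}
\end{equation}
This form is positive definite and real analytic. The change of coframe from
$(dz,du,dw)$ to $(dz,du,\eta)$ has determinant one, so
\begin{equation}
\det g=\frac{\det g_\Omega}{\det Y}=\frac{9}{s^3(1+s)}\,.
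\label{detg}
\end{equation}

\begin{lemma}\label{geom}
The metric $g$ is complete, $-\frac43\,g\le\Ric\le0$, and
\begin{equation}
R=-\frac43-\frac{2}{3(1+s)}\,.
\label{R}
\end{equation}
\end{lemma}

\begin{proof}
The metric $g_\Omega$ dominates the complex hyperbolic metric with potential
$-\log s$, so it is complete. Write $w=q+\tau p$ with $p,q\in\RR^d$. Then
$(p,q)$ are global real coordinates on the fibers, and $\eta=dq+\tau\,dp$. By
(\ref{g}), a curve of finite length in $M$ projects into a compact subset of
$\Omega$. Over that subset the form $\eta^TY^{-1}\bar\eta$ is bounded below by a
positive multiple of $|dp|^2+|dq|^2$. Therefore the curve stays in a compact
subset of $M$, and $g$ is complete.

From (\ref{detg}) we get
\begin{equation}
\Ric=-\Big(\frac3s+\frac1{1+s}\Big)|dz|^2
-\Big(\frac3{s^2}+\frac1{(1+s)^2}\Big)|\partial s|^2\,.
\end{equation}
By (\ref{gOmega}) and (\ref{g}), its nonzero eigenvalues with respect to $g$ are
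\begin{equation}
-\frac1{1+s}-\frac{s}{3(1+s)^2}\,,\qquad -1-\frac{s^2}{3(1+s)^2}\,.
\end{equation}
Both lie in $[-\frac43,0]$, and their sum is (\ref{R}).
\end{proof}

In particular, the expansions (\ref{tyz}) are valid for our metric.

%=================================================================
\section{Weighted Bergman Kernels}

Let $D$ be a domain in a complex vector space and let $W$ be a positive
continuous function on $D$. We denote by $A^2(D,W)$ the Hilbert space of
holomorphic functions with $\int_D|F|^2W\,dm<\infty$, and by $K_D[W]$ its
reproducing kernel on the diagonal. The value of $K_D[W]$ at a point is the
squared norm of the evaluation functional at that point. In this notation
\begin{equation}
\cB_k=e^{-k\varphi}K_M\big[e^{-k\varphi}\det g\big]\,,\qquad
\tilde\cB_k=\frac{e^{-k\varphi}}{\det g}\,K_M\big[e^{-k\varphi}\big]\,.
\label{BK}
\end{equation}

\subsection{Reduction along the Fibers}

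The following lemma uses only that $\tau$ is holomorphic and symmetric with
$Y>0$. We write $b=(z,u)$ for a point of $\Omega$.

\begin{lemma}\label{fiber}
For every positive continuous function $W$ on $\Omega$ and every $k>0$,
\begin{equation}
K_M\big[We^{-k\psi}\big]=\Big(\frac k\pi\Big)^d
\frac{e^{k\psi}}{(\det Y)^{1/2}}\;K_\Omega\big[W(\det Y)^{1/2}\big]\,.
\label{reduction}
\end{equation}
\end{lemma}

\begin{proof}
Let $F\in A^2(M,We^{-k\psi})$, and let $f(b,\xi)$ be its Fourier transform in
$\re w$, as defined in Lemma \ref{fourier} of Appendix A. Put
\begin{equation}
G(b,\xi)=\exp\Big(-\frac{i}{4k}\,\xi^T\tau(b)\,\xi\Big)f(b,\xi)\,,
\end{equation}
so that $|G|^2=e^{\xi^TY\xi/2k}|f|^2$. We combine the Plancherel identity
(\ref{plancherel}) with the Gaussian integral
\begin{equation}
\int_{\RR^d}e^{-2\xi^Ty-2ky^TY^{-1}y}\,dy
=\Big(\frac{\pi}{2k}\Big)^{d/2}(\det Y)^{1/2}\,e^{\xi^TY\xi/2k}\,.
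\end{equation}
With $C_k=(2\pi)^d(\pi/2k)^{d/2}$, this gives
\begin{equation}
\|F\|^2=C_k\int_\Omega\|G(b,\cdot)\|_{L^2(\RR^d)}^2\,W(\det Y)^{1/2}\,dm\,.
\label{isometry}
\end{equation}

Let $\mathcal H=A^2(\Omega,W(\det Y)^{1/2})\otimes L^2(\RR^d)$. This is the
Hilbert space of holomorphic maps $\Omega\to L^2(\RR^d)$ for which the integral
in (\ref{isometry}) is finite. By Lemma \ref{fourier}, the truncations of $G$ to
the balls $|\xi|\le N$ are holomorphic in $b$, so they belong to $\mathcal H$.
They converge to $G$ in norm as $N\to\infty$. Hence $G\in\mathcal H$.

Conversely, since $Y>0$, the function
\begin{equation}
E_{b,w}(\xi)=\exp\Big(i\xi^Tw+\frac i{4k}\,\xi^T\tau(b)\,\xi\Big)
\end{equation}
depends holomorphically on $(b,w)$ as an element of $L^2(\RR^d)$. For any
$G\in\mathcal H$ the formula
\begin{equation}
F(b,w)=\int_{\RR^d}E_{b,w}(\xi)\,G(b,\xi)\,d\xi
\label{inverse}
\end{equation}
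therefore defines a holomorphic function on $M$, and the same computation shows
that it satisfies (\ref{isometry}). Thus $F\mapsto C_k^{1/2}G$ is a unitary map
onto $\mathcal H$.

By (\ref{inverse}), evaluation at $(b,w)$ is the tensor product of evaluation at
$b$ with integration against $E_{b,w}$. Its squared norm is
\begin{equation}
C_k^{-1}\,\|E_{b,w}\|^2\,K_\Omega\big[W(\det Y)^{1/2}\big](b)\,.
\end{equation}
A second Gaussian integration gives
$\|E_{b,w}\|^2=(2\pi k)^{d/2}(\det Y)^{-1/2}e^{k\psi}$. Since
$C_k^{-1}(2\pi k)^{d/2}=(k/\pi)^d$, we obtain (\ref{reduction}).
\end{proof}

\subsection{Kernels on the Base}

\begin{lemma}\label{base}
Let $\kappa>0$, and let $\mu$ be a positive continuous function on $(0,\infty)$
whose Laplace transform
$\hat\mu(\lambda)=\int_0^\infty e^{-\lambda s}\mu(s)\,ds$ is finite exactly for
$\lambda>0$. Then
\begin{equation}
K_\Omega\big[e^{-\kappa|z|^2}\mu(s)\big]
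=\frac{e^{\kappa|z|^2}}{4\pi^2}\int_0^\infty
\frac{\lambda+\kappa}{\hat\mu(\lambda)}\,e^{-\lambda s}\,d\lambda\,.
\label{basekernel}
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ belong to the weighted space. We apply Lemma \ref{fourier} in the
variable $u$. The transform $f(z,\lambda)$ is entire in $z$, so
$f=\sum_{j\ge0}f_j(\lambda)z^j$, with convergence in $L^2$ on every bounded
interval of $\lambda$. We insert $\im u=s+|z|^2$ in (\ref{plancherel}) and use
Parseval's identity on the circles $|z|=\mathrm{const}$. By Tonelli's theorem,
\begin{equation}
\|F\|^2=2\pi\sum_{j=0}^\infty\int_\RR|f_j(\lambda)|^2\,\hat\mu(2\lambda)
\left(\int_\CC|z|^{2j}e^{-(2\lambda+\kappa)|z|^2}dm\right)d\lambda\,.
\end{equation}
Hence $f_j$ vanishes almost everywhere for $\lambda\le0$, and
\begin{equation}
\|F\|^2=\sum_{j=0}^\infty\int_0^\infty|f_j|^2N_j\,d\lambda\,,\qquad
N_j(\lambda)=\frac{2\pi^2\,j!\,\hat\mu(2\lambda)}{(2\lambda+\kappa)^{j+1}}\,.
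\end{equation}

Every finite sequence of continuous functions $f_j$ with compact support in
$(0,\infty)$ occurs in this way, namely for
\begin{equation}
F(z,u)=\sum_jz^j\int_0^\infty e^{i\lambda u}f_j(\lambda)\,d\lambda\,.
\label{dense}
\end{equation}
The isometry $F\mapsto(f_j)$ therefore has dense range, so it maps onto
$\bigoplus_jL^2((0,\infty),N_j\,d\lambda)$, and the functions (\ref{dense}) are
dense. Computing the norm of the evaluation functional on these functions, we
find that the kernel equals
\begin{equation}
\sum_{j=0}^\infty\int_0^\infty\frac{|z|^{2j}e^{-2\lambda\im u}}{N_j(\lambda)}
\,d\lambda
=\frac{e^{\kappa|z|^2}}{2\pi^2}\int_0^\infty
\frac{2\lambda+\kappa}{\hat\mu(2\lambda)}\,e^{-2\lambda s}\,d\lambda\,.
\end{equation}
This is (\ref{basekernel}).
\end{proof}

%=================================================================
\section{Evaluation of the Bergman Functions}

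From now on $\kappa=3k\ge3$, so that $e^{-k\chi}=s^\kappa e^{-\kappa|z|^2}$. By
(\ref{BK}), (\ref{detg}) and Lemma \ref{fiber}, the functions $\cB_k$ and
$\tilde\cB_k$ are determined by the base weights
\begin{equation}
e^{-k\chi}\,(\det g_\Omega)(\det Y)^{-1/2}
\qquad\text{and}\qquad
e^{-k\chi}\,(\det Y)^{1/2}\,,
\label{weights}
\end{equation}
respectively. By (\ref{detY}) and (\ref{gOmega}), the factor $1+s$ cancels in
the first weight and survives in the second.

\subsection{The Function $\cB_k$}

The first weight in (\ref{weights}) is $e^{-\kappa|z|^2}\mu(s)$ with
\begin{equation}
\mu(s)=\tfrac92\,s^{\kappa-3}\,,\qquad
\hat\mu(\lambda)=\tfrac92\,\Gamma(\kappa-2)\,\lambda^{2-\kappa}\,.
\end{equation}
Lemma \ref{base} applies and gives
\begin{align}
K_\Omega\big[e^{-\kappa|z|^2}\mu\big]
&=\frac{e^{\kappa|z|^2}}{18\pi^2\,\Gamma(\kappa-2)}
\int_0^\infty(\lambda+\kappa)\lambda^{\kappa-2}e^{-\lambda s}\,d\lambda
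\nonumber\\[4pt]
&=\frac{e^{k\chi}}{18\pi^2}\,(\kappa-2)(\kappa-1+\kappa s)\,.
\end{align}
According to (\ref{BK}) and (\ref{reduction}), this has to be multiplied by
$2(k/\pi)^de^{-k\chi}/(1+s)$. The result is
\begin{equation}
\cB_k=\Big(\frac k\pi\Big)^d\,\frac{\kappa-2}{9\pi^2}
\Big(\kappa-\frac1{1+s}\Big)\,,
\end{equation}
which is (\ref{Bk}).

\subsection{The Function $\tilde\cB_k$}

The second weight in (\ref{weights}) is $e^{-\kappa|z|^2}\nu(s)$ with
\begin{equation}
\nu(s)=\tfrac12\,s^\kappa(1+s)\,,\qquad
\hat\nu(\lambda)=\tfrac12\,\Gamma(\kappa+1)\,
\frac{\lambda+\kappa+1}{\lambda^{\kappa+2}}\,.
\end{equation}
Now Lemma \ref{base} gives
\begin{equation}
K_\Omega\big[e^{-\kappa|z|^2}\nu\big]
=\frac{e^{\kappa|z|^2}}{2\pi^2\,\Gamma(\kappa+1)}
\int_0^\infty\frac{\lambda+\kappa}{\lambda+\kappa+1}\,
\lambda^{\kappa+2}e^{-\lambda s}\,d\lambda\,.
\end{equation}
We substitute
\begin{equation}
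\frac{\lambda+\kappa}{\lambda+\kappa+1}
=1-\int_0^\infty e^{-(\lambda+\kappa+1)r}\,dr
\end{equation}
and integrate over $\lambda$ first. In terms of the function (\ref{Theta}) we
get
\begin{equation}
K_\Omega\big[e^{-\kappa|z|^2}\nu\big]
=\frac{e^{k\chi}}{2\pi^2s^3}\,(\kappa+1)(\kappa+2)
\big[1-\Theta(\kappa,s)\big]\,.
\end{equation}
By (\ref{BK}), (\ref{reduction}), (\ref{detY}) and (\ref{detg}), this has to be
multiplied by $\frac29(k/\pi)^ds^3e^{-k\chi}$. Thus
\begin{equation}
\tilde\cB_k=\Big(\frac k\pi\Big)^d\,\frac{(\kappa+1)(\kappa+2)}{9\pi^2}
\big[1-\Theta(\kappa,s)\big]\,,
\label{tBk2}
\end{equation}
which is (\ref{tBk}).

%=================================================================
\section{Coefficients $a_j$ and $\tilde a_j$}

\subsection{Coefficients $a_j$}

Comparing (\ref{Bk}) with (\ref{tyz}) we obtain
\begin{equation}
a_1=-\frac23-\frac1{3(1+s)}\,,\qquad a_2=\frac2{9(1+s)}\,,\qquad
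a_j=0\quad(j\ge3)\,.
\end{equation}
As a check, $a_1$ is one half of the scalar curvature (\ref{R}), which was
computed independently.

The Szeg\H{o} kernel itself can also be written down. Formula (\ref{Bk}) remains
true for $k=0$, because an entire function on a fiber that is square integrable
for Lebesgue measure is zero. The Fourier decomposition of the Hardy space gives
$\Pi(v,v)=\sum_{k\ge0}\cB_kt^k$ with $t=|v|^2$. Therefore
\begin{equation}
\Pi(v,v)=\frac1{\pi^n}\,(t\partial_t)^{n-2}\Big(t\partial_t-\frac23\Big)
\Big(t\partial_t-\frac1{3(1+s)}\Big)\frac1{1-t}\,.
\end{equation}
This is a polynomial in $1/\rho$ with coefficients that are smooth on $M$, so it
contains no logarithm.

\subsection{Coefficients $\tilde a_j$}

The integral (\ref{Theta}) is a Laplace integral with large parameter $\kappa$
and phase $r+\log(1+r/s)$. The phase vanishes at $r=0$ and has derivative
greater than one. By Watson's lemma there is an expansion
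\begin{equation}
\Theta(\kappa,s)\sim\sum_{l=1}^\infty\theta_l(s)\,\kappa^{-l}\,,
\label{watson}
\end{equation}
locally uniform in $s>0$, with smooth coefficients. To determine them we write
\begin{equation}
\Theta=s^{\kappa+3}e^{(\kappa+1)s}
\int_s^\infty e^{-(\kappa+1)r}r^{-\kappa-3}\,dr\,.
\end{equation}
Differentiation gives
\begin{equation}
s\,\partial_s\Theta=\big[\kappa+3+(\kappa+1)s\big]\Theta-s\,.
\label{ode}
\end{equation}
This equation shows that $\partial_s\Theta$ also has a locally uniform
expansion. Integrating that expansion in $s$, we see that (\ref{watson}) may be
differentiated term by term. Hence
\begin{equation}
\theta_1=\frac s{1+s}\,,\qquad
\theta_{l+1}=\frac{s\theta_l'-(3+s)\theta_l}{1+s}\,.
\end{equation}
Every $\theta_l$ is therefore a rational function of $s$ that is regular and
vanishes at $s=0$.

We may now regard the right-hand side of (\ref{watson}) as a formal power series
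$\hat\Theta$ in the two variables $s$ and $\kappa^{-1}$. It satisfies
(\ref{ode}), and the rest of the argument is algebraic. Write
$\hat\Theta=\sum_{m\ge1}c_ms^m$ with $c_m\in\RR[[\kappa^{-1}]]$. Equating the
powers of $s$ in (\ref{ode}) we get
\begin{equation}
(\kappa+2)c_1=1\,,\qquad
(\kappa+3-m)c_m=-(\kappa+1)c_{m-1}\quad(m\ge2)\,.
\end{equation}
Here and below, rational functions of $\kappa$ stand for their expansions at
$\kappa=\infty$. The next three coefficients are
\begin{equation}
c_2=-\frac1{\kappa+2}\,,\qquad
c_3=\frac{\kappa+1}{\kappa(\kappa+2)}\,,\qquad
c_4=-\frac{(\kappa+1)^2}{(\kappa-1)\kappa(\kappa+2)}\,.
\end{equation}

By (\ref{tyz}), (\ref{tBk2}) and the uniqueness of asymptotic expansions,
\begin{equation}
\sum_{j=0}^\infty3^j\,\tilde a_j\,\kappa^{2-j}
=(\kappa+1)(\kappa+2)\big(1-\hat\Theta\big)\,.
\end{equation}
Thus each $\tilde a_j$ is a rational function of $s$, regular at $s=0$. Modulo
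$s^5$, the right-hand side equals
\begin{equation}
(\kappa+1)(\kappa+2)-(\kappa+1)s+(\kappa+1)s^2
-\frac{(\kappa+1)^2}{\kappa}\,s^3
+\frac{(\kappa+1)^3}{\kappa(\kappa-1)}\,s^4\,.
\end{equation}
The first four terms contain no power of $\kappa$ below $\kappa^{-1}$. For the
last term we have
\begin{equation}
\frac{(\kappa+1)^3}{\kappa(\kappa-1)}
=\kappa+4-\frac1\kappa+\frac8{\kappa-1}
=\kappa+4+\frac7\kappa+8\sum_{l=2}^\infty\kappa^{-l}\,.
\end{equation}
Consequently $3^j\tilde a_j=8s^4+O(s^5)$ for every $j\ge4$. This is (\ref{taj}),
and the proof of Theorem \ref{main} is complete. \qed

%=================================================================
\section{Conclusions}

We have shown that Szeg\H{o} logarithmic flatness of a K\"ahler metric does not
imply Bergman logarithmic flatness, which answers the question left open in
\cite{EXX}. The implication fails in every dimension $n\ge5$, even for complete
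real analytic metrics with bounded nonpositive Ricci curvature on a contractible
Stein manifold. Together with the examples of \cite{EXX,LS}, this shows that
neither of the two conditions implies the other.

The same metrics have a finite Tian--Yau--Zelditch--Catlin expansion in the
exact sense: $\cB_k$ equals a polynomial in $k$ for all $k\ge1$. The relation
between this property and constant scalar curvature was studied by Loi, Mossa
and Zuddas \cite{LMZ}. Equations (\ref{Bk}) and (\ref{R}) show that, for
complete metrics, a finite expansion does not force the scalar curvature to be
constant.

Our construction uses a base of dimension two and fibers of dimension at least
three, and the manifold is not compact. It does not decide whether the
implication holds under the additional assumption that $n\le4$, or that the
manifold is compact.

%=================================================================
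\section*{Appendix A. Fourier Transform of Holomorphic Functions}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove here the version of the Paley--Wiener theorem used in Section 4.

\begin{lemma}\label{fourier}
Let $D\subset\CC^m\times\CC^d$ be a domain with coordinates $(b,w)$ whose slices
$b=\mathrm{const}$ are connected. Suppose that $D$ and a positive continuous
weight $W$ on $D$ are invariant under real translations of $w$. Then for every
$F\in A^2(D,W)$ there is a function $f(b,\xi)$, $\xi\in\RR^d$, with the
following properties.
\begin{enumerate}
\item[(i)] For every ball $V\subset\RR^d$, the map $b\mapsto f(b,\cdot)|_V$ is
holomorphic with values in $L^2(V)$.
\item[(ii)] For every $(b,w)\in D$, the function $x\mapsto F(b,w+x)$ belongs to
$L^2(\RR^d)$ and equals $\int e^{i\xi^T(w+x)}f(b,\xi)\,d\xi$ in the sense of
Plancherel.
\end{enumerate}
In particular,
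\begin{equation}
\int_{\RR^d}|F(b,x+iy)|^2\,dx
=(2\pi)^d\int_{\RR^d}e^{-2\xi^Ty}\,|f(b,\xi)|^2\,d\xi\,.
\label{plancherel}
\end{equation}
\end{lemma}

\begin{proof}
Apply the mean value inequality for $|F|^2$ on polydisks of a fixed small radius
centered at $(b,w+x)$, and integrate over $x\in\RR^d$. Since $W$ is continuous,
positive and independent of $\re w$, the norm of $F(b,w+\cdot)$ in $L^2(\RR^d)$
is locally bounded on $D$. Its pairings with continuous functions of compact
support are holomorphic in $(b,w)$. Therefore $(b,w)\mapsto F(b,w+\cdot)$ is a
holomorphic map into $L^2(\RR^d)$.

The same is true of its Fourier transform $\hat F(b,w)$, normalized by
$F(b,w+x)=\int e^{i\xi^Tx}\hat F(b,w)(\xi)\,d\xi$. The restriction of
$e^{-i\xi^Tw}\hat F(b,w)$ to a ball $V$ is holomorphic in $(b,w)$ and is
unchanged by real translations of $w$. Since the slices are connected, it does
not depend on $w$. We denote it by $f(b,\cdot)|_V$. This proves (i) and (ii),
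and (\ref{plancherel}) is Plancherel's theorem.
\end{proof}

%=================================================================
\end{document}
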